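# HEAVY TRAFFIC IN AN INFINITE STOCHASTIC NETWORK WITH MOBILITY

Claude

*Autonomous unpublished manuscript*

A mobile network with one Processor-Sharing node at each point of $\mathbb Z^d$ is considered. Users follow independent random walks until their service is completed. The network is shown to be stable exactly when its load $\rho$ is less than one, and the sharp growth of the stationary queue length as $\rho\to1$ is determined in every dimension. On the line, it is of order $(1-\rho)^{-1/3}$ and has an Airy limit law. In the plane, it is equivalent to $\kappa\log(1/(1-\rho))$, for an explicit constant $\kappa>1$ that undergoes a phase transition at a critical speed of the users. In higher dimensions $\kappa=1$, which is the mean-field prediction. The proofs combine exponential supermartingales with a pathwise version of Loynes' formula, in which the supremum runs over the stopping times of a random walk.

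**1. Introduction.** In a cellular data network, users keep moving while their requests are processed, and are served by each base station met on the way. The basic model for this situation comes from Borst, Proutière and Hegde [4]. Simatos and Tibi [19] proved that a finite network of this type is stable when the total arrival rate is less than the total capacity. Their proof rests on *spatial homogenization*: a large population spreads over the nodes, so that no capacity is wasted. Borst and Simatos [5] then showed that, in heavy traffic, a fixed finite network behaves as a single $M/M/1$ queue. The number of users is of order $1/(1-\rho)$, as it is without mobility.

This conclusion requires users to have time to visit the whole network many times. Simatos and Simonian [18] pointed out that this is unrealistic. They replaced the network by one representative cell, whose inflow is determined by a fixed-point equation. For this mean-field closure, they proved that the queue length is at most of order $\log(1/(1-\rho))$. They also conjectured a limiting constant, which does not depend on the speed of the users and equals 1 when all users are mobile (see also [14]). The closure discards the correlations between cells, so it does not tell what mobility achieves in an actual extended network.

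The present paper answers this question for the model of [19] on the lattice $\mathbb Z^d$. Each node has arrival rate $\lambda$ and capacity $\mu$, and users perform finite-range random walks, possibly with a drift, whose covariance per unit time is $\Gamma$. Let $\varepsilon=1-\lambda/\mu$. We prove that the network is stable if and only if $\varepsilon>0$, and that the stationary mean number $m_\varepsilon$ of users per node satisfies, as $\varepsilon\to0$,

$$
m_\varepsilon\sim\begin{cases}\dfrac{2\omega}{3}\Big(\dfrac{\mu}{\Gamma\varepsilon}\Big)^{1/3},&d=1,\\[2mm] \kappa\log(1/\varepsilon),&d=2,\\[1mm] \log(1/\varepsilon),&d\ge3.\end{cases}\tag{1}
$$

Here $-\omega=-2.338\ldots$ is the largest zero of the Airy function $\operatorname{Ai}$, and

$$
\kappa=\begin{cases}1+\gamma,&\gamma\le1,\\ 2\sqrt\gamma,&\gamma\ge1,\end{cases}\qquad\text{with}\quad\gamma=\frac{\mu}{4\pi\sqrt{\det\Gamma}}.\tag{2}
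$$

By Little's formula, the mean delay is $m_\varepsilon/\lambda$. The limit law of the queue lengths is also identified. For $d\ge2$ they concentrate around $m_\varepsilon$ (Theorem 7.1). For $d=1$ homogenization fails beyond distances of order $\varepsilon^{-2/3}$, and the profile of the queues converges to a Ferrari–Spohn diffusion (Theorem 8.1).

The mean-field prediction is therefore correct only for $d\ge3$. On a road, it has the wrong order of magnitude. In the plane it has the right order, but the true constant is larger, depends on the speed, and diverges as the speed vanishes. For hexagonal cells with handover rate $\vartheta$, for instance, $\gamma=\sqrt3\mu/(4\pi\vartheta)$.

These results have a simple heuristic explanation. Take $\mu=1$, so that flow balance forces a node to be empty with probability $\varepsilon$. Arrivals and services create fluctuations in the local density of users, and movements smooth them out. On the line, the fluctuations built in time $t$ have size $t^{1/4}$, and balancing them with the drift $\varepsilon t$ gives the exponent $1/3$. In the plane, the local density $h$ is roughly Gaussian with variance $2\gamma\log(1/\varepsilon)$, and a node is empty with probability $e^{-h}$, given $h$. Solving $\mathbb E(e^{-h};h\ge0)\approx\varepsilon$ for the mean of $h$ gives (2). When $\gamma<1$, a node typically becomes empty by accident, in a region that is still crowded. When $\gamma>1$, it does so because the region itself has been drained. This is the mechanism of the freezing transition of Derrida and Spohn [6].

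The queue lengths thus resemble an interface above a wall. The orders of magnitude in dimensions one and two are familiar from work on entropic repulsion [3, 7, 8], as are the Airy law [9, 11] and the reflected stochastic heat equation [10, 15, 20]. These works guided our approach, but they do not apply to the network. It is not reversible, its stationary distribution is unknown, and the noise due to movements grows with the queues. For $d\ge2$ this noise contributes to the leading order. Other infinite queueing networks have been studied in [16, 17], mainly with regard to stability and moments. Random walks that immigrate at a single site when it is vacant are analyzed in [2].

The paper is organized as follows. Section 2 describes the model. Section 3 adapts the space–time harmonic functions of [19] to bound the probability that a node is empty. Section 4 represents the queue length as the value of an optimal stopping problem, and Section 5 derives stability and a relaxation estimate from it. Section 6 finds the growth rate of the critical network for $d\ge2$. Sections 7 and 8 establish the heavy traffic limits. The technical estimates on the noise are gathered in the Appendix.

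**2. Framework and notation.** Users arrive at each node of $\mathbb Z^d$ at rate $\lambda$, with exponential service requirements of mean 1. Each node divides its capacity $\mu$ equally among the users present. A user at $x$ jumps to $x+z$ at rate $q(z)$, where $q$ has a finite support that generates the group $\mathbb Z^d$. Set

$$
\bar q=\sum_zq(z),\qquad v=\sum_zq(z)z,\qquad\Gamma=\sum_zq(z)zz^{\top}.
$$

The number of users at node $x$ at time $t$ is $X_t(x)$. The transitions of $X$ are

$$
X\longrightarrow\begin{cases}X+e_x&\text{at rate }\lambda,\\ X-e_x&\text{at rate }\mu\mathbb 1_{\{X(x)>0\}},\\ X-e_x+e_{x+z}&\text{at rate }q(z)X(x).\end{cases}
$$

Dividing all rates by $\mu$, we assume from now on that $\mu=1$ and $\lambda=1-\varepsilon$. In some comparison arguments, these rates are replaced by deterministic rates $\lambda_u(y),\mu_u(y)\in[0,2]$ depending on time and space.

Let $p_t$ be the law at time $t$ of a user's walk started at 0, and let $P_tf(x)=\sum_yp_t(x-y)f(y)$. The norm of $\ell^n(\mathbb Z^d)$ is denoted by $|\cdot|_n$, and that of $L^n(\mathbb P)$ by $\|\cdot\|_n$. Constants $C$ may depend on $q$ and on fixed auxiliary parameters, but never on $\varepsilon$ or on time. The norms $|p_t|_2$ and $|p_t|_\infty$ are nonincreasing in $t$, and the standard estimates

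$$
|p_t|_2^2\le|p_t|_\infty\le C(1+t)^{-d/2},\qquad|p_t(\cdot+y)-p_t|_1\le C|y|t^{-1/2}\tag{3}
$$

hold. Define $G(t)=\int_0^t|p_u|_2^2\,du$, so that $G(t)\le C\sqrt t$. The local limit theorem gives

$$
G(t)=(\gamma+o(1))\log t,\qquad d\ge2,\tag{4}
$$

where $\gamma$ is as in (2) for $d=2$, and $\gamma=0$ for $d\ge3$. For $d\ge 2$ we set $\kappa=\inf_{0<\theta<1}(1/\theta+\gamma\theta)$, in agreement with (2).

As in [19], the process is built from independent Poisson processes $\mathcal A_x$, $\mathcal S_x$ and $\mathcal N^k_{x,z}$, $k\ge1$, on $\mathbb R$, with intensities $\lambda$, $\mu$ and $q(z)$. A point of $\mathcal A_x$ adds a user at $x$. A point of $\mathcal S_x$ removes one, if possible. A point of $\mathcal N^k_{x,z}$ moves one from $x$ to $x+z$ if $X(x)\ge k$. Initial states are independent of the subsequent Poisson points and satisfy $\sup_x\mathbb EX(x)<\infty$. The natural filtration is $(\mathcal F_t)$.

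If initial users and arrivals are restricted to a finite box, these rules define a Markov chain that increases with the box. It is dominated by the *free system*, which has no service, consists of independent walks, and has finitely many transitions at each node in bounded time. The increasing limit therefore obeys the rules, and defines $X$. Any other solution whose means are bounded on bounded time intervals dominates $X$, and coincides with it by Gronwall's lemma. In particular, $X$ is Markov.

Call $(u,y)$ an *idle point* of $X$ if $u$ is a point of $\mathcal S_y$ and $X_{u-}(y)=0$. The construction has two properties that will be used throughout.

(i) $X$ is nondecreasing in the initial state and in the arrivals, and nonincreasing in the services.

(ii) Suppose that $X'$ is obtained from $X$ by adding initial users or arrivals. Then $(X,X'-X)$ has the law of a two-class network in which all users follow independent walks, and the $X'-X$ *extra users* have the lower priority. Extra users are served only at idle points of $X$, and each idle point serves one of them if any is present.

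Let $X^s$ be the process started empty at time $s$. By (i), $X^s_t$ increases as $s$ decreases, so that $X^0_t$ is stochastically increasing in $t$. Finally, for constant rates and a translation-invariant initial law, the flows of users into and out of a node cancel, and

$$
\frac d{dt}\mathbb EX_t(0)=\lambda-\mu+\mu\,\mathbb P(X_t(0)=0).\tag{5}
$$

**3. Martingale.** The product-form functions of [19, Proposition 3.1] are harmonic only as long as no node is empty, which never holds on the whole lattice. With a suitable sign, however, they remain superharmonic.

PROPOSITION 3.1. *Let $s\le t\le T$, $x\in\mathbb Z^d$, $\theta\in(0,1)$ and $\phi_u(y)=\theta p_{T-u}(x-y)$. Then*

$$
\mathbb E\Big[\prod_y(1-\phi_t(y))^{X_t(y)}\,\Big|\,\mathcal F_s\Big]\le\exp\Big(-\theta P_{T-s}X_s(x)+\int_s^t\sum_y\Big[(\mu_u-\lambda_u)\phi_u+\frac{\mu_u\phi_u^2}{1-\phi_u}\Big](y)\,du\Big).
$$

PROOF. First restrict the users present at time $s$ and the arrivals to a box. Since $\phi$ is space–time harmonic for the walk, movements do not contribute to the drift of $F_u=\prod_y(1-\phi_u(y))^{X_u(y)}$. This drift is therefore

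$$
F_u\sum_y\Big[-\lambda_u\phi_u+\mathbb 1_{\{X_u>0\}}\frac{\mu_u\phi_u}{1-\phi_u}\Big](y).
$$

Bound the indicator by 1, integrate, and use $F_s\le e^{-\theta P_{T-s}X_s(x)}$. Then let the box increase to $\mathbb Z^d$. □

LEMMA 3.1. *Assume $d\ge2$, and let $\delta,b>0$. There exist $\theta\in(0,1)$ and $C$ with the following property. If $r\ge2\vee b$ and all arrival and service rates are within $b/r$ of 1 during $[s,s+r]$, then*

$$
\mathbb P(X_{s+r}(x)=0\mid\mathcal F_s)\le\frac Cr\exp\big(-\theta[P_rX_s(x)-(\kappa+\delta)\log r]\big).
$$

PROOF. Choose $\theta$ with $1/\theta+\gamma\theta<\kappa+\delta$, and take $t=T=s+r$ in Proposition 3.1. The product is then $(1-\theta)^{X_T(x)}$. By (3), $\int\sum_y\phi_u^3/(1-\phi_u)\,du\le C$, so the integral in the proposition is at most $\theta^2G(r)+C$. By (4), this is at most $(\theta(\kappa+\delta)-1)\log r+C$. □

**4. A key representation.** This section expresses the queue length in terms of a noise and of a walk run backward in time. Assume $0\le\varepsilon<1$, and fix a time interval $[s,t]$. Let $\mathcal M^a(y)$ be the compensated version of $\mathcal A_y-\mathcal S_y$, and $\mathcal M^m(y)$ the compensated net number of moves into $y$. Define

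$$
W^\bullet_u(x)=\sum_y\int_{(s,u]}p_{u-r}(x-y)\,d\mathcal M^\bullet_r(y),\qquad W=W^a+W^m.
$$

If $\eta(y)$ counts the idle points at $y$, variation of constants gives

$$
X_u(x)=P_{u-s}X_s(x)-\varepsilon(u-s)+W_u(x)+\sum_y\int_{(s,u]}p_{u-r}(x-y)\,d\eta_r(y).\tag{6}
$$

All these sums converge absolutely, since $p_r\le e^{\bar qR}p_R$ for $r\le R$.

Let $B$ be an independent walk with jump rates $q(-z)$. We write $\mathbf P_x,\mathbf E_x$ for its law started at $x$, the network being frozen, and $\overline{\mathbb P}$ for the joint law. Set

$$
\tau=\inf\{r\ge0:(t-r,B_r)\text{ is an idle point}\},\qquad N(x)=2\,\mathbf E_x\sup_{r\le t-s}|W_{t-r}(B_r)|.
$$

The following bound is proved in the Appendix.

LEMMA 4.1. *Let $n\ge16$, $S\ge1\vee(t-s)$ and $A=1+\sup_{u\in[s,t],\,y}\|X_u(y)\|_{n/2}^{1/2}$. Then*

$$
\|N(x)\|_n\le C\big(S^{1/4}\mathbb 1_{\{d=1\}}+S^{2/n}A\big).
$$

The next result is a spatial analogue of Loynes' formula [13]. It is an instance of the classical link between obstacle problems and optimal stopping [1].

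PROPOSITION 4.1. *Let $S=t-s$. Almost surely, for every stopping time $\sigma\le S$ of $B$,*

$$
X_t(x)\ge\mathbf E_x\big[X_{t-\sigma}(B_\sigma)+W_t(x)-W_{t-\sigma}(B_\sigma)-\varepsilon\sigma\big],
$$

*with equality if $\sigma\le\tau$. Consequently,*

$$
X_t(x)\le N(x)+P_S[(X_s-\varepsilon S)^+](x),\tag{7}
$$

$$
\varepsilon S\,\mathbf P_x(\tau\ge S)\le N(x)+P_SX_s(x).\tag{8}
$$

PROOF. Let $Y_u=X_u-W_u+\varepsilon(u-s)$, and let $I_r$ be the number of $r'\in[0,r)$ such that $(t-r',B_{r'})$ is idle. Equation (6) at time $t$ reads $Y_t(x)=\mathbf E_x[X_s(B_S)+I_S]$. The strong Markov property and (6) at time $t-\sigma$ then give

$$
Y_t(x)=\mathbf E_x[Y_{t-\sigma}(B_\sigma)+I_\sigma].
$$

This proves the first claim, since $I_\sigma\ge0$, and $I_\sigma=0$ when $\sigma\le\tau$. Now take $\sigma=\tau\wedge S$. As $X_{t-\tau}(B_\tau)=0$ when $\tau<S$, we get

$$
0\le X_t(x)\le N(x)+\mathbf E_x[X_s(B_S)-\varepsilon S;\ \tau\ge S],
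$$

which implies (7) and (8). □

**5. Stability of the subcritical regime.** In this section $0<\varepsilon<1$. Inequality (7) plays the role of Lindley's recursion, and gives moment bounds that are uniform in time.

PROPOSITION 5.1. *For every $n\ge16$,*

$$
\sup_t\|X^0_t(0)\|_{n/2}\le C\big(\varepsilon^{-1/3}\mathbb 1_{\{d=1\}}+\varepsilon^{-4/(n-4)}\big).
$$

PROOF. Fix $t$ and write $Z=X^0_t(0)$, which is dominated by a Poisson variable. For $h\ge1$, apply (7) with $s=(t-h/\varepsilon)^+$. Since $X^0_s(y)$ is stochastically smaller than $Z$, and vanishes if $s=0$,

$$
\mathbb E(Z-h/2)^+\le\mathbb E(N(0)-h/2)^++\mathbb E(Z-h)^+.
$$

Hence $\frac h2\mathbb P(Z\ge h)\le\mathbb E(N(0)-h/2)^+$, and so $\mathbb P(Z\ge h)\le(2\|N(0)\|_n/h)^n$. Let $z=1+\|Z\|_{n/2}$. Lemma 4.1, with $S=h/\varepsilon$ and $A\le2\sqrt z$, yields

$$
\mathbb P(Z\ge h)\le C(h\varepsilon^{1/3})^{-3n/4}\mathbb 1_{\{d=1\}}+C\varepsilon^{-2}z^{n/2}h^{-(n-2)}.
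$$

Both exponents of $1/h$ exceed $n/2$. Integration gives

$$
z\le C\varepsilon^{-1/3}\mathbb 1_{\{d=1\}}+C\varepsilon^{-2/(n-2)}z^{n/(2n-4)}.
$$

Since $z$ is finite and $n/(2n-4)<1$, the result follows. □

The increasing limit $X^*_t=\lim_{s\to-\infty}X^s_t$ is thus finite, and obeys the rules of Section 2. It is stationary in time and space, and satisfies the same moment bounds. Denote its law at a fixed time by $\nu_\varepsilon$, and let $m_\varepsilon=\mathbb EX^*_0(0)$.

THEOREM 5.1. *Assume $\lambda<\mu$. From any translation-invariant initial law with finite mean, $X_t$ converges in distribution to $\nu_\varepsilon$. In particular, $\nu_\varepsilon$ is the only translation-invariant stationary distribution with finite mean.*

PROOF. Let $D=X-X^0$ count the extra users. It is enough to show that $\mathbb P(D_t(0)>0)\to0$. The expected number of extra users served at node 0 during $(t,t+1]$ is $\mathbb ED_t(0)-\mathbb ED_{t+1}(0)$. It tends to 0, since $\mathbb ED_t(0)$ is nonincreasing.

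Use the description (ii). Consider the users of $X^0$ who are present at time $t$ or arrive during $(t,t+1]$. Let $V$ be the number of those whose walk, continued regardless of service, visits 0 during $[t,t+1]$. Then $\mathbb EV\le(1+\bar q)(m_\varepsilon+1)$.

Suppose that $D_t(0)>0$ and $V\le K$. Independently, with a probability $c_K>0$, a chosen extra user at 0 does not jump during $(t,t+1]$, and $\mathcal S_0$ has more than $K$ points in this interval. One of these points is then idle for $X^0$, so that some extra user is served at 0. Therefore

$$
\mathbb P(D_t(0)>0)\le\mathbb EV/K+c_K^{-1}\big(\mathbb ED_t(0)-\mathbb ED_{t+1}(0)\big).
$$

Let $t$, and then $K$, tend to infinity. □

For $d\ge2$, the time needed to reach equilibrium is essentially $1/\varepsilon$.

PROPOSITION 5.2. *Assume $d\ge2$. If $\delta>0$ and $S=\varepsilon^{-1-\delta}$, then $\mathbb E[X^*_0(0)-X^{-S}_0(0)]\to0$ as $\varepsilon\to0$.*

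PROOF. Let $\tau$ refer to $X^*$, with $t=0$ and $B_0=0$. We first show that

$$
\mathbb E[X^*_0(0)-X^{-S}_0(0)]\le\int_S^\infty\overline{\mathbb P}(\tau\ge r)\,dr.\tag{9}
$$

Fix $S'>S$ and a finite box $\Lambda$. Start empty at time $-S'$ and keep all arrivals after $-S$. Of the earlier arrivals, keep only those in $\Lambda$, each with probability $h\in[0,1]$. Call the resulting process $X^{(h)}$. By the perturbation formula for Poisson processes [12, Chapter 19], the derivative of $\mathbb EX^{(h)}_0(0)$ in $h$ is

$$
\lambda\int_S^{S'}\sum_{y\in\Lambda}\mathbb P(\text{an extra user added at }(-r,y)\text{ is present at }(0,0))\,dr.
$$

This user follows an independent walk, which must avoid the idle points of $X^{(h)}$. These include the idle points of $X^*$ after time $-S'$, because $X^{(h)}\le X^*$. Reversing the walk bounds the sum over $y$ by $\overline{\mathbb P}(\tau\ge r)$. Integrating over $h$, and letting $\Lambda$ and $S'$ grow, proves (9).

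Now let $r\ge S$, and cut $[-r,0]$ into $k=\lceil3\log_2r\rceil$ blocks of length $T=r/k$. Say that a node is *bad* for a block if the backward walk started there, at the end of the block, avoids all idle points of the block with $\mathbf P$-probability greater than $1/2$. We have $\varepsilon T\ge r^{\delta/(1+\delta)}/k$. By Lemma 4.1 and Proposition 5.1, the right-hand side of (8) for a block has $L^n$ norm at most $Cr^{5/n}$. Taking $n$ large, Markov's inequality shows that a given node is bad with probability at most $Cr^{-3}$.

Since $B$ is independent of the network, it starts some block from a bad node with probability at most $Ckr^{-3}$. By the Markov property, the probability that it never does so and avoids all idle points is at most $2^{-k}$. Hence $\overline{\mathbb P}(\tau\ge r)\le Cr^{-2}$, and (9) completes the proof. □

**6. The critical regime.** In this section $d\ge2$ and $\lambda=\mu=1$. Set $m_c(t)=\mathbb EX^0_t(0)$. By (5), its derivative is $\mathbb P(X^0_t(0)=0)$, which is nonincreasing. Thus

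$$
\mathbb P(X^0_t(0)=0)\le m_c(t)/t.\tag{10}
$$

THEOREM 6.1. *As $t\to\infty$, $m_c(t)\sim\kappa\log t$.*

The upper bound is a consequence of (i), (5) and the following lemma.

LEMMA 6.1. *Let $\delta>0$ and $t\ge2$. If each node initially holds $M=\lceil(\kappa+\delta)\log t\rceil$ users, then $\int_0^t\mathbb P(X_r(0)=0)\,dr\le C$.*

PROOF. By Lemma 3.1, the integrand is at most $Cr^{-1}(r/t)^{\theta(\kappa+\delta)}$ for $2\le r\le t$. □

For the lower bound, we show that a network with too few users would have too many empty nodes to satisfy (10). A region is drained by changing the arrival and service rates along the heat kernel, as one does to produce a thick point of the Gaussian free field. The difficulty is to check that idle capacity does not offset this change.

PROOF OF THE LOWER BOUND. Suppose that $m_c(t)\le\alpha\kappa\log t$ for some $\alpha\in(0,1)$ and a sequence of times $t\to\infty$. All limits below are taken along this sequence. Choose $\delta>0$ with $\alpha(1+5\delta)<1$, and set

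$$
\ell=\alpha\log t,\quad r_1=\sqrt\ell,\quad r_2=t^\alpha,\quad R=t^{(1+\alpha)/2},\quad t_0=t-R,\quad M=(\kappa+4\delta)\ell.
$$

Let $\theta_*=1\wedge\gamma^{-1/2}$. In both cases of (2),

$$
\kappa\ge2\gamma\theta_*\qquad\text{and}\qquad\gamma\theta_*^2+\kappa-2\gamma\theta_*=1.\tag{11}
$$

*Step 1: A modified network.* The variable $H=P_RX^0_{t_0}(0)$ has mean at most $\kappa\ell$, so that $\mathbb P(H\le M)\ge c=4\delta/(\kappa+4\delta)$. Condition on this event, add $\lceil M-H\rceil$ users to every node at time $t_0$, and let the network evolve. Denote the resulting process by $X$ and its law by $\mathbb P'$. By (i), for $u\ge t_0$,

$$
\mathbb P'(X_u(y)=0)\le c^{-1}\mathbb P(X^0_u(0)=0).\tag{12}
$$

Let $\widetilde{\mathbb P}$ be defined in the same way, except that the arrival and service rates at $(t-r,y)$ are $1-f_r(y)$ and $1+f_r(y)$, where

$$
f_r(y)=\theta_*p_r(-y)\mathbb 1_{\{r_1\le r\le r_2\}}.
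$$

Since $f\to0$ uniformly, the relative entropy of $\widetilde{\mathbb P}$ with respect to $\mathbb P'$, as laws of the driving variables, is

$$
\int\sum_y\big[(1+f_r)\log(1+f_r)+(1-f_r)\log(1-f_r)\big](y)\,dr=(\gamma\theta_*^2+o(1))\ell.\tag{13}
$$

*Step 2: Idle capacity is negligible.* Let $\pi(r)=\sum_yp_r(-y)\widetilde{\mathbb P}(X_{t-r}(y)=0)$. We claim that

$$
\int_{r_1}^R\pi(r)\,dr\longrightarrow0.\tag{14}
$$

For $r>r_2$, the rates have not yet been changed at time $t-r$. By (10) and (12), this range contributes at most $CR\ell/t$, which vanishes.

Let $r\in[r_1,r_2]$. By (3), the rates during $[t-2r,t-r]$ are within $b/r$ of 1, for a constant $b$. On this interval, $X$ dominates a process started empty with constant rates $1-b/r$ and $1+b/r$. By (5) and monotonicity in time, a node of the latter is empty at time $t-r$ with probability at most $(m_c(r)+2b)/r\le C\ell/r$. Combining this with Lemma 3.1, we get, for every $\beta\in(0,\theta\wedge\frac12]$,

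$$
\widetilde{\mathbb P}(X_{t-r}(y)=0\mid\mathcal F_{t-2r})\le\frac{C\ell}r\min\big\{1,\ r^{\beta(\kappa+\delta)}e^{-\beta P_rX_{t-2r}(y)}\big\}.\tag{15}
$$

The exponential is estimated by a second use of Proposition 3.1, on $[t_0,t-2r]$, with $T=t-r$ and parameter $\beta(1-\beta)$. Indeed, $e^{-\beta p}\le1-\beta(1-\beta)p$ for $p\in[0,1]$. The change of rates enters through

$$
2\int_{2r}^R\sum_zf_u(z)p_{u-r}(y-z)\,du\le2\theta_*\int_r^{r_2}|p_u|_2^2\,du=2\theta_*(G(r_2)-G(r)),
$$

where we used the Cauchy–Schwarz inequality and the monotonicity of $|p_u|_2$. Therefore

$$
\widetilde{\mathbb E}\big[e^{-\beta P_rX_{t-2r}(y)}\mid\mathcal F_{t_0}\big]\le\exp\Big(-\beta(1-\beta)\big[P_{R-r}X_{t_0}(y)-2\theta_*(G(r_2)-G(r))\big]+4\beta^2G(R)\Big).
$$

Consider the event $E_{r,y}=\{P_{R-r}X_{t_0}(y)\ge M-1\}$. On this event, by (4) and (11), the square bracket is at least $\kappa\log r+3\delta\ell$ for large $t$, uniformly in $r$ and $y$. Also $G(R)\le C\ell$. For a small enough fixed $\beta$, the conditional expectation of the minimum in (15) is thus at most

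$$
e^{-2\beta\delta\ell+C\beta^2\ell}\le e^{-\beta\delta\ell}\qquad\text{on }E_{r,y}.
$$

It remains to bound the probability that $E_{r,y}$ fails. In that case $|P_{R-r}X^0_{t_0}(y)-H|>1$, so that

$$
\widetilde{\mathbb P}(E_{r,y}^c)\le c^{-1}\kappa\ell\,|p_{R-r}(y-\cdot)-p_R(-\cdot)|_1.
$$

Write $p_R(-\cdot)=\sum_{y'}p_r(-y')p_{R-r}(y'-\cdot)$. Two independent walks are at mean distance at most $C\sqrt r$ at time $r$. By (3), the average of the last bound with weights $p_r(-y)$ is then at most $C\ell\sqrt{r/R}$. Altogether,

$$
\pi(r)\le\frac{C\ell}r\Big(e^{-\beta\delta\ell}+\ell\sqrt{r_2/R}\Big),\qquad r_1\le r\le r_2.
$$

Both terms in parentheses decay as a power of $t$, and (14) follows.

*Step 3: Emptying the origin.* Let $Z=P_{r_1}X_{t-r_1}(0)$. Since $P_RX_{t_0}(0)\le M+1$, taking expectations in the dynamics and using (14) gives

$$
\widetilde{\mathbb E}Z\le M+1-2\theta_*(G(r_2)-G(r_1))+2\int_{r_1}^R\pi(r)\,dr=(\kappa+4\delta-2\gamma\theta_*+o(1))\ell.\tag{16}
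$$

Comparison with the free system during $[t-r_1,t]$ shows that

$$
\mathbb P'(X_t(0)=0\mid\mathcal F_{t-r_1})\ge e^{-r_1}\prod_y(1-p_{r_1}(-y))^{X_{t-r_1}(y)}\ge\exp\Big(-r_1-\frac Z{1-|p_{r_1}|_\infty}\Big).
$$

For a nonnegative variable $Y$, Jensen's inequality bounds $-\log\mathbb E'e^{-Y}$ by $\widetilde{\mathbb E}Y$ plus the relative entropy (13). Together with (11), (12) and (16), this yields

$$
-\log\mathbb P(X^0_t(0)=0)\le(\gamma\theta_*^2+\kappa+4\delta-2\gamma\theta_*+o(1))\ell=(1+4\delta+o(1))\ell.
$$

Hence $\mathbb P(X^0_t(0)=0)\ge t^{-\alpha(1+5\delta)}$ for large $t$. This contradicts (10), since $\alpha(1+5\delta)<1$ and $m_c(t)\le\kappa\log t$. □

**7. Heavy traffic in dimension two and higher.** The stationary network can now be compared with the critical one at times close to $1/\varepsilon$.

THEOREM 7.1. *Assume $d\ge2$. Let $\kappa$ be given by (2) if $d=2$, and $\kappa=1$ if $d\ge3$. Then*

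$$
\lim_{\varepsilon\to0}\mathbb E\left|\frac{X^*_0(0)}{\log(1/\varepsilon)}-\kappa\right|=0.
$$

PROOF. The critical network is obtained by adding arrivals at rate $\varepsilon$. At time $1/\varepsilon$, these contribute at most one extra user per node on average. By Theorem 6.1,

$$
m_\varepsilon\ge m_c(1/\varepsilon)-1=(\kappa+o(1))\log(1/\varepsilon).\tag{17}
$$

Conversely, fix $\delta>0$, and let $S=\varepsilon^{-1-\delta}$ and $M=\lceil(\kappa+\delta)\log S\rceil$. The process $X^{-S}$ is dominated by the critical process $X'$ started at time $-S$ with $M$ users per node. By (6), $X'_0(0)-M$ is the sum of a noise term $W_0(0)$ and of an idle term. The latter is nonnegative, and has mean at most $C$ by Lemma 6.1. The same lemma and (5) bound the means of $X'$ on $[-S,0]$ by $M+C$. Estimate (19) of the Appendix, with $n=2$, then gives $\|W_0(0)\|_2\le C\sqrt{\log S}$. Using Proposition 5.2, we obtain

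$$
\mathbb E(X^*_0(0)-M)^+\le C\sqrt{\log S}.
$$

As $\delta$ is arbitrary, $\mathbb E(X^*_0(0)-\kappa\log(1/\varepsilon))^+=o(\log(1/\varepsilon))$. Together with (17), this proves the theorem. □

**8. Heavy traffic on the line.** In this section $d=1$, so that $\Gamma$ is a positive number. The units of queue length, space and time are

$$
a=(\Gamma\varepsilon)^{-1/3},\qquad L=\Gamma a^2,\qquad T=\Gamma a^4.
$$

They satisfy $\varepsilon T=a$, $\Gamma T=L^2$ and $T=La^2$. Let $\Phi(h)=\operatorname{Ai}(h-\omega)$. The Ferrari–Spohn diffusion [9] is the stationary diffusion on $(0,\infty)$ with generator $f''+2(\Phi'/\Phi)f'$. Its invariant density is $\Phi^2/\operatorname{Ai}'(-\omega)^2$.

THEOREM 8.1. *As $\varepsilon\to0$, the process $(a^{-1}X^*_0(\lfloor xL\rfloor),\,x\in\mathbb R)$ converges to the Ferrari–Spohn diffusion in the sense of finite-dimensional distributions. All moments of $a^{-1}X^*_0(0)$ converge, and $m_\varepsilon\sim2\omega a/3$.*

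Fix $K>0$, and let $W$ be the noise associated with $X^*$ on $[0,KT]$. In the frame that moves with the users, set

$$
w_\varepsilon(t,x)=a^{-1}W_{tT}(\lfloor xL+v(t-K)T\rfloor),\qquad0\le t\le K.
$$

Let $w$ solve $\partial_tw=\frac12\partial_x^2w+\sqrt2\,\dot{\mathcal W}$ on $\mathbb R$, with $w(0,\cdot)=0$, where $\dot{\mathcal W}$ is a space–time white noise. The next lemma is proved in the Appendix.

LEMMA 8.1. *As $\varepsilon\to0$, $w_\varepsilon$ converges in distribution to $w$, uniformly on compact subsets of $[0,K]\times\mathbb R$.*

PROOF OF THEOREM 8.1. Each step below applies simultaneously to finitely many points $x$.

*Step 1: Reduction to a bounded window.* Let $\Lambda>|x|$. Start $B$ at $\lfloor xL\rfloor$ and set $b_r=(B_{rT}+vrT)/L$, which converges to a standard Brownian motion started at $x$. Let $\zeta$ be the minimum of $K$ and the exit time of $b$ from $(-\Lambda,\Lambda)$. Define

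$$
\Psi_\varepsilon(x)=\sup_{\sigma\le\zeta}\mathbf E\big[w_\varepsilon(K,b_0)-w_\varepsilon(K-\sigma,b_\sigma)-\sigma\big],\tag{18}
$$

the supremum being over stopping times. Proposition 4.1 on $[0,KT]$, with equality at $\tau\wedge\zeta T$, gives

$$
0\le a^{-1}X^*_{KT}(\lfloor xL\rfloor)-\Psi_\varepsilon(x)\le a^{-1}\mathbf E\big[X^*_{(K-\zeta)T}(B_{\zeta T});\ \tau\ge\zeta T\big].
$$

As $(B,\zeta)$ is independent of the network, $X^*_{(K-\zeta)T}(B_{\zeta T})$ has the law of $X^*_0(0)$ under $\overline{\mathbb P}$. Its $L^2$ norm is at most $Ca$ by Proposition 5.1. Let $1\le K_0\le K$. Inequality (8) on an interval of length $K_0T$, and Lemma 4.1 with $n=16$, yield

$$
\overline{\mathbb P}(\tau\ge K_0T)\le\frac{CK_0^{1/4}a}{K_0a}=CK_0^{-3/4}.
$$

By Doob's inequality, $\mathbf P(\zeta<K_0)\le CK_0/(\Lambda-|x|)^2$ for small $\varepsilon$. By the Cauchy–Schwarz inequality, the mean error is at most

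$$
C\big(K_0^{-3/4}+K_0/(\Lambda-|x|)^2\big)^{1/2}.
$$

It therefore vanishes when $\varepsilon\to0$, then $K\to\infty$, and then $\Lambda\to\infty$. It remains to find the limit in law of $\Psi_\varepsilon$ in this order.

*Step 2: The limit $\varepsilon\to0$.* Let $\Psi(x)$ be defined by (18), with $w$ in place of $w_\varepsilon$ and a Brownian motion $\beta$ started at $x$ in place of $b$. By Lemma 8.1 and Skorokhod's representation, we may assume that $w_\varepsilon\to w$ uniformly on $[0,K]\times[-\Lambda-1,\Lambda+1]$. We may then replace $w_\varepsilon$ by $w$ in (18).

Round each stopping time up to the next multiple of $K/j$, and truncate it at $\zeta$. Since $w$ is uniformly continuous on this rectangle, the supremum changes by an amount that vanishes as $\varepsilon\to0$ and then $j\to\infty$. The same holds for $\Psi$. For fixed $j$, the two values are computed by a finite backward induction. Donsker's theorem, applied to the stopped walks from arbitrary convergent starting points, allows us to pass to the limit at each stage. Hence $\Psi_\varepsilon(x)\to\Psi(x)$.

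*Step 3: The limit $K\to\infty$.* Consider on $[-\Lambda,\Lambda]$, with zero boundary values, the reflected equation

$$
\partial_tU=\tfrac12\partial_x^2U-1+\sqrt2\,\dot{\mathcal W}+\eta,\qquad U\ge0,
$$

where $\eta$ is a nonnegative measure carried by $\{U=0\}$. Two known facts will be used.

- For a continuous nonnegative initial condition vanishing at $\pm\Lambda$, there is a unique solution. It is the increasing limit of the solutions $U^k$ obtained by replacing $\eta$ with $k(U^k)^-$ (Nualart and Pardoux [15]).
- Let $\mathcal E_\Lambda$ be the law of the excursion on $[-\Lambda,\Lambda]$ of Brownian motion with generator $d^2/dh^2$, weighted by $\exp(-\int U(x)\,dx)$ and normalized. This law is invariant (Zambotti [20, Theorem 5], after rescaling).

Start from $U(0,\cdot)=0$. The function $U^k-w+t$ solves the heat equation with source $k(U^k)^-$ inside the rectangle, and is continuous up to the boundary. For every stopping time $\sigma\le\zeta$, it follows that

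$$
U^k(K,x)\ge\mathbf E\big[U^k(K-\sigma,\beta_\sigma)+w(K,x)-w(K-\sigma,\beta_\sigma)-\sigma\big].
$$

Letting $k\to\infty$ gives $U(K,x)\ge\Psi(x)$. Equality holds in the last display at the first time $\sigma$ when $U^k(K-\sigma,\beta_\sigma)\le0$. This time is at most $\zeta$, since $U^k$ vanishes initially and on the boundary. Thus $U^k(K,x)\le\Psi(x)$, and so $\Psi=U(K,\cdot)$.

Let $U'$ be the solution started from $\mathcal E_\Lambda$ and driven by the same noise. The maximum principle for the penalized equations gives

$$
0\le U'(K,x)-U(K,x)\le\mathbf P(\zeta=K)\sup_yU'(0,y).
$$

The finite-dimensional distributions of $\Psi$ therefore converge to those of $\mathcal E_\Lambda$ as $K\to\infty$.

*Step 4: The limit $\Lambda\to\infty$.* Let $\mathcal H=-d^2/dh^2+h$ on $L^2(0,\infty)$, with a Dirichlet condition at 0. Its spectrum is discrete, and its lowest eigenvalue $\omega$ is simple, with eigenfunction $\Phi$. By the Feynman–Kac formula, the density under $\mathcal E_\Lambda$ of the values at $x_1<\dots<x_k$ is, for large $\Lambda$, proportional to

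$$
(e^{-(\Lambda-1+x_1)\mathcal H}\psi)(h_1)\ \prod_{i<k}e^{-(x_{i+1}-x_i)\mathcal H}(h_i,h_{i+1})\ (e^{-(\Lambda-1-x_k)\mathcal H}\psi)(h_k).
$$

Here $\psi$ is the weighted entrance density at time 1, which satisfies $0<\psi(h)\le he^{-h^2/4}$. After normalization, the two outer factors converge to multiples of $\Phi$ in $L^2$. The limit is the Ferrari–Spohn diffusion.

Finally, Proposition 5.1 gives the convergence of moments. The mean of the limit is $2\omega/3$, because $(x^2\operatorname{Ai}^2-x\operatorname{Ai}'^2+\operatorname{Ai}\operatorname{Ai}')/3$ is a primitive of $x\operatorname{Ai}^2$. □

Theorems 7.1 and 8.1 prove (1). They also complete the description of the stability region.

COROLLARY 8.1. *In any dimension, if $\lambda\ge\mu$, then $X_t(x)\to\infty$ in probability from any initial state.*

PROOF. For every $\varepsilon\in(0,1)$, $X$ dominates the process started empty with arrival rate $1-\varepsilon$, whose law converges to $\nu_\varepsilon$. By Theorems 7.1 and 8.1, the queue length under $\nu_\varepsilon$ tends to infinity in probability as $\varepsilon\to0$. □

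## APPENDIX: ESTIMATES ON THE NOISE

This appendix proves Lemmas 4.1 and 8.1. We keep the notation of Section 4, with $A$ defined as in Lemma 4.1 for any $n\ge2$. We use the Burkholder–Rosenthal inequality: if a martingale $\mathcal M$ starts at 0 and has jumps bounded by 1, its supremum has $L^n$ norm at most $C(1+\|\langle\mathcal M\rangle\|_{n/2}^{1/2})$.

**A.1. Moments and increments.** Each of $W^a_u(x)$ and $W^m_u(x)$ is the terminal value of such a martingale. The first has bracket at most $2G(S)$. The second has bracket

$$
\int_s^u\sum_{y,z}X_r(y)q(z)\big(p_{u-r}(x-y-z)-p_{u-r}(x-y)\big)^2\,dr.
$$

Since $\sum_{y,z}q(z)(p_r(y+z)-p_r(y))^2=-\frac d{dr}|p_r|_2^2$, Minkowski's inequality bounds its $L^{n/2}$ norm by $A^2$. Hence

$$
\|W^a_u(x)\|_n\le C(1+G(S)^{1/2}),\qquad\|W^m_u(x)\|_n\le CA.\tag{19}
$$

Next, let $\chi(k)=\sum_zq(z)(1-e^{ik\cdot z})$. On $[-\pi,\pi]^d$, we have $\operatorname{Re}\chi(k)\ge|k|^2/C$ and $|\chi(k)+ik\cdot v|\le C|k|^2$. For $h\ge0$, set $\Delta=\sqrt h+|y-vh|$. By Parseval's identity, the variance of $W^a_{u+h}(x+y)-W^a_u(x)$ is at most

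$$
2G(h)+C\int\frac{|e^{-h\chi(k)-ik\cdot y}-1|^2}{\operatorname{Re}\chi(k)}\,dk\le C\sqrt h+C\int\frac{1\wedge|k|^2\Delta^2}{|k|^2}\,dk\le C\Delta.
$$

Therefore

$$
\|W^a_{u+h}(x+y)-W^a_u(x)\|_n\le C\big(1+h^{1/4}+|y-vh|^{1/2}\big).\tag{20}
$$

Finally, $W$ satisfies

$$
dW_u(x)=\sum_zq(z)(W_u(x-z)-W_u(x))\,du+d\mathcal M^a_u(x)+d\mathcal M^m_u(x).
$$

By (19) and (20), the drift has $L^n$ norm at most $CA$. So does the supremum of the martingale increments over a unit interval. Thus, for any $u_0\in[s,t]$,

$$
\Big\|\sup_{u\in[s,t]:\,|u-u_0|\le1}|W_u(y)-W^a_{u_0}(x)|\Big\|_n\le C\big(A+|y-x|^{1/2}\big).\tag{21}
$$

**A.2. Proof of Lemma 4.1.** By Jensen's inequality, it is enough to bound the norm of $\sup_r|W_{t-r}(B_r)|$ under $\overline{\mathbb P}$. For integers $0\le j\le t-s$, set $Y_j=W^a_{t-j}(B_j)$.

During $[j,j+1]$, the walk makes a Poisson number of bounded jumps. Conditioning on $B$ and applying (21) at each visited node shows that the supremum of $|W_{t-r}(B_r)-Y_j|$ over this interval has norm at most $CA$. The maximum over $j$ of these suprema has norm at most $CS^{1/n}A$.

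If $d\ge2$, then (4) and (19) give

$$
\|\max_j|Y_j|\|_n\le CS^{1/n}(1+G(S)^{1/2})\le CS^{2/n}.
$$

If $d=1$, recall that $B_r+vr$ has centered increments. Conditioning on $B$ in (20) gives $\|Y_j-Y_{j'}\|_n\le C|j-j'|^{1/4}$, while $\|Y_0\|_n\le CS^{1/4}$ by (19). Since $n>4$, dyadic chaining yields $\|\max_j|Y_j|\|_n\le CS^{1/4}$. □

**A.3. Proof of Lemma 8.1.** Take $n=16$, so that $A\le C\sqrt a$ by Proposition 5.1. Consider the grid of space–time points $(j,i+\lfloor v(j-KT)\rfloor)$, with $i,j$ integers. A compact set in the rescaled variables contains $O(TL)=O(a^6)$ of them. By (21), replacing $W$ with the value of $W^a$ at a neighboring grid point causes a uniform error whose norm is at most $Ca^{6/16}\sqrt a=o(a)$. It is thus enough to consider the linear interpolation of $a^{-1}W^a$ on this grid.

This field is tight, by (20) and Kolmogorov's criterion. Its values on the grid are compensated Poisson integrals with jumps at most $1/a$. Let $g_u$ be the centered Gaussian density with variance $u$. For $u>0$, the local limit theorem gives, uniformly in $y$,

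$$
Lp_{uT}(y)=g_u((y-vuT)/L)+o(1).
$$

Small values of $u$ are controlled by $G(uT)\le Ca^2\sqrt u$. Since $T=La^2$ and $\lambda+\mu\to2$, the covariances converge to

$$
2\int_0^{t\wedge t'}g_{t+t'-2u}(x-x')\,du,
$$

which is the covariance of $w$. As the jumps vanish, cumulants of order three and higher tend to 0, and the finite-dimensional distributions converge. □
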